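# A short proof of the Guo–Liu theorem on the Boltzmann equation with viscous heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Liu justified, globally in time on the torus, the odd–even expansion of the hard-sphere Boltzmann equation that leads to the Navier–Stokes–Fourier system with viscous heating. We give a short proof of their theorem, under weaker hypotheses, quoting only textbook properties of the collision operator. The macroscopic estimate follows from the fact that a product of nonzero polynomials is nonzero. The passage from $L^2$ to $L^\infty$ follows from Minkowski's inequality in $L^4_v$. One lemma on the heat equation constructs all the coefficients.

## 1. Introduction

### 1.1. The theorem

For $0<\varepsilon\le1$, $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $v\in\mathbb R^3$, consider

$$\varepsilon\partial_tF+v\cdot\nabla F=\varepsilon^{-1}Q(F,F),\qquad Q(F,G)=\frac12\iint_{\mathbb R^3\times\mathbb S^2}|(v-v_*)\cdot\omega|\,(F'_*G'-F_*G)\,dv_*d\omega. \tag{1}$$

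Here $\nabla=\nabla_x$, $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. Solutions are *mild*: the equation holds in integrated form along characteristics.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and put

$$\Gamma(f,g)=\frac{Q(\sqrt\mu f,\sqrt\mu g)+Q(\sqrt\mu g,\sqrt\mu f)}{2\sqrt\mu},\qquad L=-2\Gamma(\sqrt\mu,\cdot).$$

Let $P$ be the orthogonal projection of $L^2_v$ onto $\mathcal N=\operatorname{span}\{1,v_i,|v|^2\}\sqrt\mu$, and let $f^\perp=f-Pf$. Call $f$ *neutral* if $\int_{\mathbb T^3}Pf\,dx=0$. Let $\mathbb P$ be the projection onto divergence-free vector fields of mean zero.

We write $|\cdot|_p$, $\|\cdot\|_p$ and $\|\cdot\|_{L^p}$ for the Lebesgue norms in $v$, in $(x,v)$ and in $(t,x,v)$, and $\langle\cdot,\cdot\rangle$ for the product in $L^2_v$. For $l>3/2$ set

$$w=\langle v\rangle^l=(1+|v|^2)^{l/2},\qquad [f]=\|f\|_2+\varepsilon^{3/2}\|wf\|_\infty .$$

Constants $C$ are absolute unless a subscript shows a dependence.

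For $0<\beta<1/2$, the odd–even expansion is

$$F=\mu+\varepsilon\sqrt\mu\,(\bar f+\varepsilon^{4-\beta}R),\qquad \bar f=\sum_{n=1}^6\varepsilon^{n-1}f_n. \tag{2}$$

The coefficient $f_n$ has parity $(-1)^n$ in $v$. With $f_0=f_{-1}=0$, the coefficients must solve

$$\partial_tf_{n-2}+v\cdot\nabla f_{n-1}+Lf_n=\sum_{i+j=n}\Gamma(f_i,f_j),\qquad 1\le n\le6. \tag{3}$$

Their macroscopic parts are written

$$Pf_{2j-1}=m_j\cdot v\sqrt\mu\quad(j\le3),\qquad Pf_{2j}=\Big(\rho_j+e_j\frac{|v|^2-3}2\Big)\sqrt\mu\quad(j\le2),\qquad Pf_6=0. \tag{4}$$

The velocities $u_j$ and temperatures $\theta_j$ are defined by

$$\begin{gathered}m_1=u_1,\qquad m_2=u_2+\rho_1u_1,\qquad m_3=u_3+\rho_1u_2+\rho_2u_1,\\ e_1=\theta_1+\tfrac13|u_1|^2,\qquad e_2=\theta_2+\rho_1\theta_1+\tfrac23u_1\cdot u_2+\tfrac13\rho_1|u_1|^2.\end{gathered}\tag{5}$$

**Theorem 1.** *There are absolute constants $\delta_0,\lambda>0$ and a polynomial $\Pi$ with nonnegative coefficients and $\Pi(0)=0$ such that the following holds. Suppose that $\|u_{1,0}\|_{H^2}\le\delta_0$ and*

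$$N:=\|(u_{1,0},\theta_{1,0})\|_{H^{11}}+\|(u_{2,0},\theta_{2,0})\|_{H^9}+\|\mathbb Pu_{3,0}\|_{H^5}<\infty .$$

**(a)** *The hierarchy (3) has a global neutral solution of the form (4), with the stated parities, such that $\mathbb Pu_j(0)=\mathbb Pu_{j,0}$ for $j\le3$ and $\nabla\theta_j(0)=\nabla\theta_{j,0}$ for $j\le2$. With $\mu_*,\kappa_*>0$ given by (20), the first-order fields solve*

$$\begin{gathered}\nabla\cdot u_1=0,\qquad \partial_tu_1+u_1\cdot\nabla u_1+\nabla(\rho_1+\theta_1)=\mu_*\Delta u_1,\\ (\partial_t+u_1\cdot\nabla)\big(\tfrac32\theta_1-\rho_1\big)=\kappa_*\Delta\theta_1+\tfrac12\mu_*|\nabla u_1+\nabla u_1^T|^2.\end{gathered}\tag{6}$$

*The second-order fields solve the linear system (24).*

**(b)** *For each $l>3/2$ there are $\delta_l,C_l>0$ with the following property. If $R_0$ is neutral and*

$$\varepsilon\,(1+\Pi(N))+\varepsilon^{5/2-\beta}[R_0]\le\delta_l, \tag{7}$$

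*then (1) has a global solution of the form (2) with $R(0)=R_0$ and*

$$[R(t)]\le C_l\,e^{-\lambda t}\big([R_0]+\varepsilon^\beta\Pi(N)\big)\qquad(t\ge0). \tag{8}$$

*It is unique among mild solutions bounded by a Gaussian in $v$ on each bounded time interval. If $F(0)\ge0$, then $F\ge0$.*

### 1.2. Previous work

System (6) was derived formally by Bardos, Levermore, Ukai and Yang [3]; see also [1]. Guo [12] had justified the diffusive expansion in Sobolev spaces.

Guo and Liu [14, Theorem 1.1] proved (8). They assume $(u_{1,0},\theta_{1,0})$ small in $H^4$ and $[R_0]$ small, and they use $H^{16}$ and $H^{14}$ in place of $H^{11}$ and $H^9$. I know of no other proof of their theorem. Their argument uses the double Duhamel method of [13]. It imports the macroscopic estimate from [9, 12], positivity from [9], and identities for Burnett functions from [3].

The macroscopic estimate can also be replaced by modified energy functionals [4, 7], [5, Appendix A], or by spectral analysis [10]. The hydrodynamic limits in [5, 10] concern the leading order and require Sobolev regularity in $x$, so they do not give (8).

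### 1.3. What is new

The contribution is the proof, which replaces each main step by a shorter argument.

| Step | Previous argument | Here |
|---|---|---|
| Macroscopic estimate | Moment systems and test functions, modified energies, or spectral theory | Multiplication by $\tau+k\cdot v$ is injective on $\mathcal N$ |
| $L^2$ to $L^\infty$ | Iterated Duhamel formula, time splitting, three velocity cases, kernel truncation | Minkowski's inequality in $L^4_v$ |
| Viscous heating | Five quoted tensor identities and a cubic identity | One Maxwellian and translation invariance |
| Coefficients | Energy estimates for four equations | One heat-equation lemma |
| Positivity and uniqueness | Omitted in [14], with a reference to [9] for positivity | One differential inequality |

The weaker hypotheses are by-products. Fewer derivatives are needed, $\theta_{1,0}$ need not be small, and $[R_0]$ may be as large as a multiple of $\varepsilon^{\beta-5/2}$.

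Several underlying ideas are known. The injectivity is a form of the Shizuta–Kawashima condition [15]. Turning a velocity integral into a space integral goes back to Vidav [17] and Guo [13], and a velocity average is estimated separately in [8]. Lemma 3 is an identity from [3], which we reprove; its use follows [1, 3]. The norms in §4.3 are of Chemin–Lerner type [6]. Time-dependent Gaussian weights appear in [16].

### 1.4. Relation to the printed statement

Theorem 1 contains [14, Theorem 1.1], read with the following clarifications of the arXiv text.

1. **Size of $\varepsilon$.** The proof in [14] takes $\varepsilon$ small in terms of the data. Condition (7) makes this explicit.

2. **Free data.** The equations determine $\rho_1,\rho_2$ and the gradient parts of $u_2,u_3$, even at $t=0$. For example, $u_1=0$ forces $\nabla\cdot u_2=\frac25\kappa_*\Delta\theta_1$. The divergence-free data of [14] must therefore be read as prescribing solenoidal parts. Their zero-mean hypothesis is neutrality, which fixes the means of $u_j(0)$ and $\theta_j(0)$. Their proof takes $\mathbb Pu_3=0$, which is our case $\mathbb Pu_{3,0}=0$.

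3. **Expanded formulas.** In [14], as here, the coefficients and the second-order system are derived from (3). Some printed expansions contain slips; for instance, the second-order momentum equation omits the contribution of $v\cdot\nabla f_3^\perp$. Formulas (18) and (24) are what (3) gives. The extra term $\frac12\theta_1^2|v|^2\sqrt\mu$ in their $f_4$ lies in $\mathcal N$ and only renames the fields.

4. **The remainder equation.** The printed equation omits the terms $\Gamma(f_i,f_j)$ with $i+j\ge7$. We include them. Our proof of (8) works with or without them.

## 2. The collision operator

We quote only the following classical facts [11, Chapters 1 and 3].

* For fixed $\omega$, the map $(v,v_*)\mapsto(v',v'_*)$ preserves Lebesgue measure, $|v|^2+|v_*|^2$, and $b=|(v-v_*)\cdot\omega|$. The operator $Q$ commutes with translations and orthogonal maps of $v$. Also $P\Gamma=0$, and $Q(M,M)=0$ for every Maxwellian $M$.
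* $L=\nu-K$, where $\nu_0\langle v\rangle\le\nu(v)\le C\langle v\rangle$ with $\nu_0>0$. The kernel of $K$ is bounded in modulus by $C|v-v'|^{-1}e^{-|v-v'|^2/9}$.
* $L$ is self-adjoint with kernel $\mathcal N$, and $\langle Lf,f\rangle\ge c|\nu^{1/2}f^\perp|_2^2$ with $c>0$.

Let $W$ be a weight with $W(0)=1$ and $W(v)\le e^{a|v-v'|}W(v')$; the weight $w$ is one. The kernel bound gives

$$|Kf|_2+|Kf|_\infty\le C|f|_2,\qquad |WKf|_\infty\le C_a|Wf|_\infty. \tag{9}$$

Use the second bound where $\nu\ge2C_a$, and the first on the remaining bounded set. With a new constant,

$$|\nu^{-1}WKf|_\infty\le\tfrac12|Wf|_\infty+C_a|f|_2. \tag{10}$$

For $W=w$ or $W=e^{a|v|}$ we have

$$\begin{aligned}|\nu^{-1}W\Gamma(f,g)|_\infty&\le C|Wf|_\infty|Wg|_\infty,\\ |\nu^{-1/2}\Gamma(f,g)|_2&\le C\big(|f|_2|\nu^{1/2}g|_2+|\nu^{1/2}f|_2|g|_2\big).\end{aligned}\tag{11}$$

Indeed, $\Gamma(f,g)$ is a combination of terms $\iint b\sqrt{\mu_*}\,G\,dv_*d\omega$, where $G$ is $f'_*g'$ or $f_*g$, possibly with $f$ and $g$ exchanged. The first bound follows from $1\le W(v)\le W(v')W(v'_*)$. For the second, Cauchy–Schwarz bounds the square of each term by $C\nu\iint bG^2$. Divide by $\nu$, integrate in $v$, remove the primes by changing variables, and use $b\le C(\nu+\nu_*)$.

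Applying $\partial_s\partial_{s'}$ at $0$ to $Q(M,M)=0$, with $M=\mu\exp((sp+s'q)/\sqrt\mu)$, gives the identity of [2]:

$$2\Gamma(p,q)=L(pq/\sqrt\mu)\qquad(p,q\in\mathcal N). \tag{12}$$

Let $L^{-1}$ be the inverse of $L$ on $\mathcal N^\perp$, extended by zero on $\mathcal N$. The class

$$\mathcal V=\{\phi(v):\ e^{a|v|}\phi\in L^\infty\text{ for all }a>0\}$$

is preserved by $P$, by $\Gamma$ and by multiplication by $v_i$. It is also preserved by $L^{-1}$. For if $\phi\in\mathcal V$ and $g=L^{-1}\phi\in L^2$, then $g=\nu^{-1}(Kg+\phi^\perp)$ is bounded by (9). Now apply (10) with the bounded weight $W=e^{a\min(|v|,n)}$, absorb the term $\frac12|Wg|_\infty$, and let $n\to\infty$.

## 3. The linear estimate

Consider

$$\mathcal Tf:=\varepsilon\partial_tf+v\cdot\nabla f+\varepsilon^{-1}Lf=g,\qquad f(0)=f_{\rm in}, \tag{13}$$

and set

$$\|g\|_Y=\|\nu^{-1/2}g\|_{L^2}+\varepsilon^{-1}\|Pg\|_{L^2}+\varepsilon^{5/2}\|\nu^{-1}wg\|_{L^\infty}.$$

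We use Borel representatives for which supremum bounds hold everywhere.

**Proposition 2.** *Let $f_{\rm in}$ and $g(t)$ be neutral, and let $D=[f_{\rm in}]+\|g\|_Y<\infty$. Then (13) has a unique solution with $wf$ bounded. It is neutral, and for some constant $\Lambda_l\ge1$,*

$$\sup_t\|f(t)\|_2+\|\nu^{1/2}f\|_{L^2}\le CD,\qquad \varepsilon^{3/2}\|wf\|_{L^\infty}\le\Lambda_lD.$$

*Proof.* The mild form of (13) is

$$f(t,x,v)=e^{-\nu t/\varepsilon^2}f_{\rm in}(x-tv/\varepsilon,v)+\int_0^{t/\varepsilon^2}e^{-\nu s}(Kf+\varepsilon g)(t-\varepsilon^2s,x-\varepsilon sv,v)\,ds. \tag{14}$$

By (9), Picard iteration gives a unique solution with $wf$ bounded on bounded time intervals. Since $l>3/2$, we have $|f|_2\le C_l|wf|_\infty$. Integrating (13) against $\mathcal N$ shows that $f$ is neutral. Fix $T>0$ and take all time norms over $[0,T]$. The constants below do not depend on $T$.

**Step 1: energy.** Multiply (13) by $f$ and integrate, first over $|v|\le r$. Since $K$ is bounded on $L^2$, Cauchy–Schwarz and the limit $r\to\infty$ give $\nu^{1/2}f\in L^2$ and

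$$\tfrac12\|f(T)\|_2^2+\varepsilon^{-2}\iint\langle Lf,f\rangle\,dx\,dt=\tfrac12\|f_{\rm in}\|_2^2+\varepsilon^{-1}\iint\big(\langle g,f^\perp\rangle+\langle Pg,Pf\rangle\big)\,dx\,dt.$$

Thus $\mathcal E=\|f(T)\|_2+\varepsilon^{-1}\|\nu^{1/2}f^\perp\|_{L^2}$ satisfies

$$\mathcal E^2\le CD\,\big(D+\mathcal E+\|Pf\|_{L^2}\big). \tag{15}$$

**Step 2: the macroscopic part.** A product of nonzero polynomials is nonzero. By homogeneity and compactness of finite-dimensional spheres, there is therefore $c>0$ such that

$$|(\tau+k\cdot v)\,p|_2\ge c\,(|\tau|+|k|)\,|p|_2\qquad(\tau\in\mathbb R,\ k\in\mathbb R^3,\ p\in\mathcal N+i\mathcal N). \tag{16}$$

Let $\tilde f(t,k)$ be the Fourier coefficients of $f$ in $x$. Put $\hat f=\int_0^Te^{-i\tau t}\tilde f\,dt$, and define $\hat g$ likewise. Then

$$i(\varepsilon\tau+k\cdot v)P\hat f=-i(\varepsilon\tau+k\cdot v)\hat f^\perp-\varepsilon^{-1}L\hat f^\perp+\hat g+\varepsilon\big(\tilde f(0)-e^{-i\tau T}\tilde f(T)\big).$$

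Pair this identity with its own left side $\phi$. Since $\phi/\sqrt\mu$ is a polynomial of degree at most three, $|\nu\phi|_2+|L\phi|_2\le C|\phi|_2$. For $k\ne0$ we have $|k|\ge1$, so (16) yields

$$|P\hat f|_2\le C\Big(\varepsilon^{-1}|\hat f^\perp|_2+|\nu^{-1/2}\hat g|_2+\frac{\varepsilon}{1+\varepsilon|\tau|}\big(|\tilde f(0)|_2+|\tilde f(T)|_2\big)\Big).$$

For $k=0$, neutrality gives $P\hat f=0$. Since $\int_{\mathbb R}\varepsilon^2(1+\varepsilon|\tau|)^{-2}d\tau=2\varepsilon$, Plancherel's theorem gives $\|Pf\|_{L^2}\le C(\mathcal E+D)$. With (15), this gives $\mathcal E+\|Pf\|_{L^2}\le CD$, which is the first estimate.

**Step 3: the supremum.** Put

$$d=\varepsilon^{-3/2}D,\qquad n(t,x)=|f(t,x,\cdot)|_2,\qquad n_\infty=\sup n,\qquad f_\infty=\sup w|f|.$$

The terms of (14) containing $f_{\rm in}$ and $g$ total at most $d/w$. By (10), $f_\infty\le d+\frac12f_\infty+C_ln_\infty$. Hence

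$$f_\infty\le C_l(d+n_\infty). \tag{17}$$

By (9), formula (14) also gives

$$|f(t,x,v)|\le d+C\int_0^{t/\varepsilon^2}e^{-\nu_0s}\,n(t-\varepsilon^2s,x-\varepsilon sv)\,ds.$$

Take the $L^4$ norm over $|v|\le r$. The map $v\mapsto x-\varepsilon sv$ has Jacobian $(\varepsilon s)^3$ and covers the torus at most $C_r(1+s^3)$ times. So the first estimate gives, for every $t'\le T$,

$$\int_{|v|\le r}n(t',x-\varepsilon sv)^4\,dv\le C_r\frac{1+s^3}{(\varepsilon s)^3}\,n_\infty^2\|f(t')\|_2^2\le C_r(1+s^{-3})\,n_\infty^2d^2.$$

As $s^{-3/4}$ is integrable at $0$, Minkowski's inequality bounds the $L^4$ norm of $f(t,x,\cdot)$ on the ball by $C_r(d+\sqrt{n_\infty d})$. The same then holds for its $L^2$ norm on the ball. Outside the ball use $|f|\le f_\infty/w$ and (17). We obtain

$$n_\infty\le C_lr^{3/2-l}(d+n_\infty)+C_r\big(d+\sqrt{n_\infty d}\big).$$

Choose $r$ with $C_lr^{3/2-l}\le\frac12$. Then $n_\infty\le C_ld$, and (17) finishes the proof. ∎

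## 4. The coefficients: proof of Theorem 1(a)

### 4.1. Reduction to conservation laws

The microscopic part of (3) is the recursion

$$f_n^\perp=L^{-1}\Big(\sum_{i+j=n}\Gamma(f_i,f_j)-\partial_tf_{n-2}-v\cdot\nabla f_{n-1}\Big). \tag{18}$$

We take (4) and (18) as the definition of $f_n$. It has the required parity, because $\Gamma$ and $L^{-1}$ commute with $v\mapsto-v$. It remains to arrange $P(\partial_tf_{n-2}+v\cdot\nabla f_{n-1})=0$. Put

$$A=\big(v\otimes v-\tfrac13|v|^2I\big)\sqrt\mu,\qquad B=\tfrac12(|v|^2-5)v\sqrt\mu,\qquad \pi_j=\rho_j+e_j,\qquad \eta_j=\tfrac32e_j-\rho_j.$$

The entries of $A$ and $B$ are orthogonal to $\mathcal N$. Test against $\sqrt\mu$, $v\sqrt\mu$ and $\frac12(|v|^2-5)\sqrt\mu$. By parity, the conditions that do not hold identically are

$$\nabla\cdot m_j=-\partial_t\rho_{j-1},\qquad \partial_tm_j+\nabla\pi_j+\nabla\cdot\langle A,f_{2j}\rangle=0,\qquad \partial_t\eta_j+\nabla\cdot\langle B,f_{2j+1}\rangle=0. \tag{19}$$

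The first is required for $j=1,2,3$, with $\rho_0=0$. The other two are required for $j=1,2$.

### 4.2. The fluxes

Let $\hat A=L^{-1}A$ and $\hat B=L^{-1}B$. For a matrix $U$ put $\sigma(U)=U+U^T-\frac23(\operatorname{tr}U)I$. An $O(3)$-equivariant linear map of matrices is a combination of $U$, $U^T$ and $(\operatorname{tr}U)I$. If it vanishes on $I$ and on antisymmetric matrices, it is a multiple of $\sigma$. Thus isotropy and two Gaussian integrals give

$$\begin{gathered}\langle A,A:U\rangle=\sigma(U),\qquad \langle A,\hat A:U\rangle=\mu_*\sigma(U),\qquad \langle v\otimes\hat B,\hat A:U\rangle=c_*\sigma(U),\\ \langle B_i,B_j\rangle=\tfrac52\delta_{ij},\qquad\langle B_i,\hat B_j\rangle=\kappa_*\delta_{ij}.\end{gathered}\tag{20}$$

These relations define $\mu_*$, $c_*$ and $\kappa_*$. Coercivity of $L$ gives $\mu_*,\kappa_*>0$.

**Lemma 3.** $\langle2\Gamma(v_i\sqrt\mu,\hat A),\hat B_j\rangle=\langle\hat A,A_{ij}\rangle-\langle v_iA,\hat B_j\rangle$.

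*Proof.* Let $\Theta_sg(v)=\mu(v)^{-1/2}(\sqrt\mu g)(v-s\mathbf e_i)$, where $\mathbf e_i$ is the $i$th unit vector. Translation invariance of $Q$ gives $2\Gamma(\Theta_s\sqrt\mu,\Theta_s\hat A)=-\Theta_sA$. Subtract $2\Gamma(\sqrt\mu,\Theta_s\hat A)=-L\Theta_s\hat A$ and pair with $\hat B_j$:

$$\langle2\Gamma(\Theta_s\sqrt\mu-\sqrt\mu,\Theta_s\hat A),\hat B_j\rangle=\langle\hat A,\Theta_s^*B_j\rangle-\langle\Theta_sA,\hat B_j\rangle.$$

Here $\Theta_s^*(q\sqrt\mu)=q(v+s\mathbf e_i)\sqrt\mu$. Both sides vanish at $s=0$. Divide by $s$ and let $s\to0$.

In $L^2(\nu\,dv)$ we have $(\Theta_s\sqrt\mu-\sqrt\mu)/s\to v_i\sqrt\mu$, and $\Theta_s\hat A\to\hat A$ because $\hat A\in\mathcal V$. So (11) gives the limit on the left. On the right, the derivatives of $\Theta_s^*B_j$ and $\Theta_sA$ at $0$ equal $A_{ij}$ and $v_iA$ modulo $\mathcal N$, while $\hat A,\hat B\perp\mathcal N$. ∎

**First order.** Write $(\rho,u,\theta)=(\rho_1,u_1,\theta_1)$, with $\nabla\cdot u=0$. Expand the Maxwellian of density $1+\varepsilon^2\rho$, velocity $\varepsilon u$ and temperature $1+\varepsilon^2\theta$ as $M=\mu+\sqrt\mu\sum_{n\ge1}\varepsilon^nM_n$. Then

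$$M_1=f_1=u\cdot v\sqrt\mu,\qquad M_2=\Big(\rho+\theta\frac{|v|^2-3}2+\frac{(u\cdot v)^2-|u|^2}2\Big)\sqrt\mu=Pf_2+\tfrac12A:u\otimes u.$$

From $Q(M,M)=0$ we get $LM_2=\Gamma(f_1,f_1)$ and $LM_3=2\Gamma(f_1,M_2)$. Since $v\cdot\nabla f_1=A:\nabla u$, formula (18) gives

$$f_2=M_2-\hat A:\nabla u,\qquad\langle A,f_2\rangle=u\otimes u-\tfrac13|u|^2I-\mu_*\sigma(\nabla u). \tag{21}$$

So the momentum law in (19) for $j=1$ is the Navier–Stokes equation in (6).

Next, $\langle B,f_3\rangle=\langle\hat B,2\Gamma(f_1,f_2)-v\cdot\nabla f_2\rangle$ is the sum of four terms:

$$\begin{aligned}\langle\hat B,2\Gamma(f_1,M_2)\rangle&=\langle B,M_3\rangle=\tfrac12(|u|^2+5\theta)u,\\ -\langle\hat B,2\Gamma(f_1,\hat A:\nabla u)\rangle&=-\mu_*\sigma(\nabla u)u+\langle\hat B,(u\cdot v)A:\nabla u\rangle,\\ -\langle\hat B,v\cdot\nabla M_2\rangle&=-\kappa_*\nabla\theta-\langle\hat B,(u\cdot v)A:\nabla u\rangle,\\ \langle\hat B,v\cdot\nabla(\hat A:\nabla u)\rangle&=c_*\Delta u.\end{aligned}$$

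The first line uses $\int(|v|^2-5)vM\,dv=\varepsilon^3(1+\varepsilon^2\rho)(|u|^2+5\theta)u$. The second is Lemma 3. The last two use (20), $\hat B\perp\mathcal N$ and $\nabla\cdot u=0$.

The unevaluated brackets cancel, and $\Delta u$ is divergence-free. The energy law for $j=1$ is therefore

$$\partial_t\big(\tfrac12|u|^2+\tfrac32\theta-\rho\big)+u\cdot\nabla\big(\tfrac12|u|^2+\tfrac52\theta\big)=\kappa_*\Delta\theta+\mu_*\nabla\cdot(\sigma(\nabla u)u). \tag{22}$$

Subtract the scalar product of the momentum equation with $u$. Since $\sigma(\nabla u):\nabla u=\frac12|\nabla u+\nabla u^T|^2$, the result is the last equation of (6). We will solve (22) in the equivalent form

$$\partial_t\eta_1+\nabla\cdot\big(\tfrac52e_1u-\kappa_*\nabla e_1+q_1\big)=0,\qquad q_1=\tfrac13\kappa_*\nabla|u|^2-\tfrac13|u|^2u-\mu_*\sigma(\nabla u)u. \tag{23}$$

**Second order.** In (18), separate the terms containing $Pf_3$ when $n=4$, and those containing $Pf_4$ when $n=5$. By (12), they contribute

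$$A:u\otimes m_2-\hat A:\nabla m_2\ \text{ to }f_4^\perp,\qquad e_2\,u\cdot B-\hat B\cdot\nabla e_2\ \text{ to }f_5^\perp.$$

By (20), the remaining conditions in (19) become

$$\begin{gathered}\nabla\cdot m_2=-\partial_t\rho_1,\qquad\nabla\cdot m_3=-\partial_t\rho_2,\\ \partial_tm_2+\nabla\pi_2+\nabla\cdot\big(\sigma(u\otimes m_2)-\mu_*\sigma(\nabla m_2)+\Sigma\big)=0,\\ \partial_t\eta_2+\nabla\cdot\big(\tfrac52e_2u-\kappa_*\nabla e_2+q_2\big)=0,\end{gathered}\tag{24}$$

where

$$\begin{aligned}\Sigma&=\langle\hat A,\ 2\Gamma(f_1,f_3^\perp)+\Gamma(f_2,f_2)-\partial_tf_2-v\cdot\nabla f_3^\perp\rangle,\\ q_2&=\langle\hat B,\ 2\Gamma(f_1,f_4^\perp)+2\Gamma(f_2,f_3)-\partial_tf_3-v\cdot\nabla f_4^\perp\rangle.\end{aligned}$$

The system is triangular: $\Sigma$ depends only on the first-order fields, and $q_2$ only on those fields and $m_2$.

### 4.3. One parabolic lemma

Let $\lambda_0=\frac12\min(\mu_*,\frac25\kappa_*)$. For $z(t,x)$ with Fourier coefficients continuous in $t\ge0$, put

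$$z^*(k)=\sup_{t\ge0}e^{\lambda_0t}|\tilde z(t,k)|,\qquad\|z\|_{E^s}=\|\langle k\rangle^sz^*\|_{\ell^2}.$$

We have $\|z^*\|_{\ell^1}\le C\|z\|_{E^2}$, and $(yz)^*$ is at most the convolution of $y^*$ and $z^*$. Hence $|z(t,x)|\le Ce^{-\lambda_0t}\|z\|_{E^2}$. By Young's inequality, $E^s$ is a Banach algebra for $s\ge2$.

Call a quantity *controlled* if it is bounded by a fixed polynomial in $N$ without constant term. For an integer $s\ge2$, write $z\in Z^s$ if $\|\partial_t^jz\|_{E^{s-2j}}$ is controlled whenever $s-2j\ge2$. Products and bounded Fourier multipliers preserve $Z^s$. The operators $\nabla$ and $\partial_t$ lower the index by one and two respectively, as long as it stays at least two.

Every evolution equation we need has the form

$$\partial_tz-\alpha\Delta z=\mathcal B(u,z)+h, \tag{25}$$

where $\alpha\in\{\mu_*,\frac25\kappa_*\}$ and $\mathcal B(u,z)$ is $-\mathbb P\nabla\cdot(u\otimes z)$, $-\mathbb P\nabla\cdot\sigma(u\otimes z)$ or $-\nabla\cdot(uz)$.

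**Lemma 4.** *Let $\delta_0$ be small enough.*

*(i) The Navier–Stokes equation with datum $\mathbb Pu_{1,0}$ has a solution $u=\mathbb Pu\in Z^{11}$ with $\|u\|_{E^2}\le C\|u_{1,0}\|_{H^2}$.*

*(ii) Let $4\le s\le11$. Suppose $z(0)$ and $h$ have mean zero, $\|z(0)\|_{H^s}$ is controlled, and $h\in Z^{s-2}$. Then (25) has a unique solution in $E^2$. It has mean zero and lies in $Z^s$.*

*Proof.* Let $\mathcal Dh=\int_0^te^{\alpha(t-t')\Delta}h(t')\,dt'$. For $k\ne0$ we have $\alpha|k|^2-\lambda_0\ge\lambda_0|k|^2$, so $(\mathcal Dh)^*(k)\le h^*(k)/(\lambda_0|k|^2)$. Thus, on functions of mean zero, $\mathcal D$ is bounded from $E^{r-2}$ to $E^r$, and the heat flow is bounded from $H^r$ to $E^r$. In particular,

$$\|\mathcal D\mathcal B(u,z)\|_{E^{r+1}}\le C\|u\|_{E^r}\|z\|_{E^r}\qquad(2\le r\le10).$$

For small $\delta_0$, the equation

$$z=e^{\alpha t\Delta}z(0)+\mathcal D\mathcal B(u,z)+\mathcal Dh$$

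is therefore solved by contraction in $E^2$. For (i), take $z=u$ and $h=0$, and work in a ball of radius $C\|u_{1,0}\|_{H^2}$. For (ii), the map is affine and its linear part has norm at most $C\delta_0$.

In both cases $\|z\|_{E^2}$ is controlled. The bilinear bound then controls $z$ in $E^3,E^4,\dots,E^s$ successively, with $s=11$ in (i). Differentiating (25) in time controls $\partial_t^jz$ in $E^{s-2j}$, by induction on $j$. ∎

### 4.4. The construction

For a function of $(t,x,v)$, write $f\in Z^s$ if $f$ is a finite sum of products $z(t,x)\phi(v)$, with $z\in Z^s$ and with $\phi\in\mathcal V$ independent of the data. By §2, the velocity operations in (18) preserve this form.

Since $e_j=\frac25(\eta_j+\pi_j)$, the energy equations in (23) and (24) both read

$$\partial_t\eta_j-\tfrac25\kappa_*\Delta\eta_j=-\nabla\cdot(u\eta_j)+\tfrac25\kappa_*\Delta\pi_j-\nabla\cdot(u\pi_j+q_j). \tag{26}$$

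The initial value is $\eta_j(0)=\frac52e_j(0)-\pi_j(0)$. Here $e_j(0)$ is the mean-zero part of its expression in (5), evaluated with $\theta_j=\theta_{j,0}$ and the fields already constructed. We solve in the following order.

1. Lemma 4(i) gives $u\in Z^{11}$. The gradient part of the momentum law defines $\pi_1$, of mean zero, as a bounded multiplier applied to $u\otimes u$. So $\pi_1\in Z^{11}$.

2. For $j=1$ the source in (26) lies in $Z^9$. Hence $\eta_1,e_1,\rho_1\in Z^{11}$. It follows that $f_2\in Z^{10}$, $f_3^\perp\in Z^9$ and $\Sigma\in Z^8$.

3. Put $m_2=z-\nabla\Delta^{-1}\partial_t\rho_1$ with $z=\mathbb Pz$. The second term lies in $Z^9$. Applying $\mathbb P$ to the momentum equation in (24) gives (25) with $h\in Z^7$. Solve it with $z(0)=\mathbb P(u_{2,0}+\rho_1(0)u(0))$. Then $m_2,f_3\in Z^9$, $f_4^\perp\in Z^8$ and $q_2\in Z^7$. The gradient part of the same equation defines $\pi_2\in Z^7$, of mean zero.

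4. For $j=2$ the source in (26) lies in $Z^5$. Hence $\eta_2,e_2,\rho_2,f_4\in Z^7$ and $f_5^\perp\in Z^6$.

5. No equation constrains $\mathbb Pm_3$. Put
$$m_3=e^{-\lambda_0t}\mathbb Pu_{3,0}+\mathbb P(\rho_1u_2+\rho_2u_1)-\nabla\Delta^{-1}\partial_t\rho_2\in Z^5.$$
Then $f_5\in Z^5$ and $f_6\in Z^4$.

All of (19) now holds, as do the initial conditions. Each $m_j,\rho_j,e_j$ has mean zero, so each $f_n$ is neutral. This proves Theorem 1(a). ∎

## 5. The remainder: proof of Theorem 1(b)

### 5.1. Existence and decay

By (3), $\Gamma(\bar f,\bar f)-\mathcal T\bar f=\varepsilon^5S$, where

$$S=-\partial_tf_5-v\cdot\nabla f_6-\varepsilon\partial_tf_6+\sum_{\substack{i,j\le6\\ i+j\ge7}}\varepsilon^{i+j-7}\Gamma(f_i,f_j).$$

The function $S$ is neutral and lies in $Z^2$, uniformly in $\varepsilon$. By §4, we can fix a polynomial $\Pi=\Pi(N)$ as in the theorem such that

$$\|wS(t)\|_\infty+\|w\bar f(t)\|_\infty\le C_l\Pi e^{-\lambda_0t},\qquad\sup_{t,x}|\nu^{1/2}\bar f|_2\le C\delta_0+C\varepsilon\Pi. \tag{27}$$

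Let $0<\lambda\le\lambda_0/2$ and $y=e^{\lambda t}R$. Then (2) solves (1) exactly when

$$\mathcal Ty=\varepsilon\lambda y+2\Gamma(\bar f,y)+\varepsilon^{4-\beta}e^{-\lambda t}\Gamma(y,y)+\varepsilon^{1+\beta}e^{\lambda t}S. \tag{28}$$

Let $X$ be the Banach space of functions that are neutral at every time, with norm

$$\|y\|_X=\sup_t\|y(t)\|_2+\|\nu^{1/2}y\|_{L^2}+\Lambda_l^{-1}\varepsilon^{3/2}\|wy\|_{L^\infty}.$$

Proposition 2 says that the solution of (13) satisfies $\|f\|_X\le C([f_{\rm in}]+\|g\|_Y)$, with $C$ absolute. From $P\Gamma=0$, (11), (27) and $|y|_2\le C_l|wy|_\infty$, we obtain

$$\begin{aligned}\|\varepsilon y\|_Y&\le(C+C_l\varepsilon)\|y\|_X,&\qquad\|\Gamma(\bar f,y)\|_Y&\le(C\delta_0+C_l\varepsilon\Pi)\|y\|_X,\\ \|\Gamma(y,z)\|_Y&\le C_l\varepsilon^{-3/2}\|y\|_X\|z\|_X,&\qquad\|\varepsilon^{1+\beta}e^{\lambda t}S\|_Y&\le C_l\varepsilon^\beta\Pi.\end{aligned}$$

For $y\in X$ the right side of (28) is neutral. Let $\Phi(y)$ solve (13) with this source and with datum $R_0$. Then

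$$\|\Phi(0)\|_X\le r_0:=C_l\big([R_0]+\varepsilon^\beta\Pi\big).$$

By (7), the Lipschitz constant of $\Phi$ on the ball $\|y\|_X\le2r_0$ is at most

$$C(\lambda+\delta_0)+C_l\big(\varepsilon(1+\Pi)+\varepsilon^{5/2-\beta}r_0\big)\le C(\lambda+\delta_0)+C_l\delta_l.$$

Choose $\lambda$ and $\delta_0$ small, and then $\delta_l$ small, so that this is at most $\frac12$. Then $\Phi$ maps the ball into itself and has a fixed point there. The bound $\|y\|_X\le2r_0$ gives (8). The resulting $F$ is bounded in modulus by a multiple of $\sqrt\mu$.

### 5.2. Uniqueness and positivity

Let $F$ and $F^\sharp$ be mild solutions on $[0,T]$ with the same datum. Suppose both are bounded in modulus by a multiple of $G_0=e^{-2a\langle v\rangle^2}$, for some $a>0$. For uniqueness put $J=|F-F^\sharp|$. For positivity, assume $F(0)\ge0$ and put $J=\max(-F,0)$.

Let $\bar Q$ be $Q$ with the minus sign between gain and loss replaced by a plus sign. In both cases $J(0)=0$ and, along characteristics,

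$$(\partial_t+\varepsilon^{-1}v\cdot\nabla)J\le C'\big(\bar Q(G_0,J)+\bar Q(J,G_0)\big), \tag{29}$$

where $C'$ depends on $\varepsilon$ and on the Gaussian bounds. In the first case this follows from bilinearity. In the second, the left side equals $-\varepsilon^{-2}\mathbf 1_{F<0}\,Q(F,F)$, and where $F<0$ we have

$$-F'F'_*+FF_*\le J'|F'_*|+|F'|J'_*+J|F_*|.$$

For $\gamma>0$ and $0\le t\le\min(T,a/\gamma)$, put $G_t=e^{-(2a-\gamma t)\langle v\rangle^2}\ge G_0$. Let $\bar J<\infty$ be the essential supremum of $J/G_t$ on this time interval. By conservation of energy, $G_t(v')G_t(v'_*)=G_t(v)G_t(v_*)$. So the right side of (29) is at most

$$C''\bar J\,\langle v\rangle G_t\le C''\gamma^{-1}\bar J\,\partial_tG_t,$$

with $C''$ independent of $\gamma$. Integrating in time gives $\bar J\le C''\gamma^{-1}\bar J$. Taking $\gamma=2C''$ forces $\bar J=0$.

Repeating the argument on successive intervals of length $a/\gamma$ gives $J=0$ on $[0,T]$. This proves uniqueness and positivity, and completes the proof of Theorem 1. ∎
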